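\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crk}{\operatorname{crk}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Analytic, Lipschitz and Continuous Solutions of\\
Inverse Eigenvalue Problems in Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the non-Abelian convexity theorem for moment maps of real and
complex varieties holds with parameters. The map onto the moment cone always
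has a global continuous section. For smooth varieties it has a section which
is locally Lipschitz in the square roots of the defining inequalities, which
is optimal, and every real analytic path in the cone has a global real
analytic lift. In particular, in every semisimple orthogonal symmetric Lie
algebra, Horn's problem on the spectra of $A$, $B$ and $A+B$ has a solution
depending $\frac12$-H\"older continuously on the spectra, and analytic paths
of ordered spectra are realized by analytic paths of matrices.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Perturbation theory starts from a family of matrices and asks how regular its
spectral data are. When matrices have to be designed, the question is
reversed: the spectral data are given, and one looks for matrices having them.
For a single spectrum a diagonal matrix will do. The problem becomes
substantial once several spectra are coupled, as in Horn's problem, where
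those of $A$, $B$ and $A+B$ are prescribed. The possible data then form a
polyhedral cone. Suppose that the data move in this cone continuously,
smoothly or analytically. Can the matrices be made to follow?

The direct problem is well understood. Malvetti, Dirr, vom Ende and
Schulte-Herbr\"uggen~\cite{MDES} extended the theorems of Rellich and Kato on
continuous, differentiable and analytic diagonalization to symmetric Lie
algebras. See~\cite{AKLM} for the lifting of curves from orbit spaces
and~\cite{PR} for recent work on matrices. The inverse problem without
parameters is the subject of the convexity theorems of Kostant~\cite{Kostant},
Atiyah~\cite{Atiyah}, Guillemin and Sternberg~\cite{GS},
Kirwan~\cite{Kirwan}, Mumford~\cite{Ness} and Sjamaar~\cite{Sjamaar}, and of
their real versions~\cite{OS,HS}. With parameters, the global results known to
us concern Abelian groups. There a continuous section comes from the closure
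of a generic torus orbit~\cite{Atiyah}. For the Schur--Horn problem with a
fixed spectrum, Tam~\cite{Tam} recently lifted continuous paths, lifted smooth
paths of regular values, and found an obstruction to Lipschitz lifting. Here
we treat arbitrary reductive groups, and we allow the data to meet all
singular values and the entire boundary of the cone.

The setting is the following. Let $G$ be a real reductive group with symmetric
Lie algebra $\mf g=\mf k\oplus\mf p$ and closed Weyl chamber
$\mf w\subseteq\mf a\subseteq\mf p$. Each $\rho\in\mf p$ has a diagonal form
$\rho\dn\in\mf w$, which for Hermitian matrices is the ordered spectrum. A
representation $V$ of $G$ has a moment map
\begin{equation}\label{eq:mu}
\mu:V\to\mf p,\qquad \ip{\mu(v)}{\beta}=\ip{\beta v}{v}\quad(\beta\in\mf p).
\end{equation}
Given an invariant variety $X\subseteq V$, we put $\Phi(x)=\mu(x)\dn$ and
$\Delta=\Phi(X)$. We want to solve $\Phi(x)=\gamma$ with $x\in X$ depending
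as regularly as possible on $\gamma\in\Delta$.

\begin{example}[Horn's problem]\label{ex:horn}
The triples $(A\dn,B\dn,(A+B)\dn)$ arising from Hermitian $n\times n$ matrices
form the cone described by the trace identity and Horn's
inequalities~\cite{Klyachko,KT}. Section~\ref{sec:eigen} identifies it, up to
the traces, with a cone $\Delta$ as above.
\end{example}

Small instances of this problem already show what cannot be expected.

\begin{example}[Loss of regularity]\label{ex:triangle}
Traceless real symmetric $2\times2$ matrices are vectors in a plane, the
length being the larger eigenvalue. Prescribing $|A|=|B|=1$ and
$|A+B|=\sqrt{4-f}$ forces $|A-B|^2=f$. With $f=t\geq0$ we see that no solution
is better than $\frac12$-H\"older. With $f=t_1^2+t_2^2+t_3^2$ the data are
analytic, but no solution is differentiable at $0$, since the derivative of
$A-B$ would embed $\R^3$ isometrically in the plane.
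\end{example}

\begin{example}[Crossing eigenvalues]\label{ex:cross}
For small $t$, prescribe the spectra
\[
A:\ (2,t,0),\qquad B:\ (1,0,-1),\qquad A+B:\ (2-t^3,\,1+t,\,-1+t^3).
\]
After ordering, they satisfy the trace identity and Horn's inequalities for
both signs of $t$; for $n=3$ these are the twelve inequalities of Weyl.
Nevertheless there is no smooth solution. Indeed, for $t>0$ equality holds in
$\lambda_2(A+B)\leq\lambda_2(A)+\lambda_1(B)$, so a common eigenvector splits
off. The remaining $2\times2$ problem is a triangle with sides proportional to
$2$, $1$ and $3-2t^3$, and $\|[A,B]\|^2$ is a positive multiple of its squared
area. By Heron's formula this non-negative function would vanish to order
exactly three at $t=0$.
\end{example}

Thus Lipschitz solutions are the most one can get for smooth data in several
parameters, and a theorem on analytic paths has to concern ordered spectra,
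that is, paths in $\Delta$. We prove both statements.

\subsection{Outline}

In Section~\ref{sec:cont} we construct a continuous section of $\Phi$ over all
of $\Delta$ for any irreducible $X$, singular or not, see
Theorem~\ref{thm:cont}. It is the limit of a gradient flow, and the main point
is a rate of convergence which is uniform up to the boundary of $\Delta$.

In Section~\ref{sec:lip} we improve the section where $X$ is smooth.
Theorem~\ref{thm:lip} gives its optimal modulus of continuity. As a
consequence, $C^{1,1}$ data in any number of parameters have locally Lipschitz
solutions.

In Section~\ref{sec:analytic} we use the continuous sections to lift real
analytic paths, see Theorem~\ref{thm:analytic}.

In Section~\ref{sec:eigen} we apply these results to the problems of Horn and
of Schur--Horn--Kostant and to quantum marginals, see Theorem~\ref{thm:eigen}.

Appendix~\ref{app:form} states the local normal form that we use, and
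Appendix~\ref{app:approx} proves an approximation lemma.

\section{Main Results}

Let $G\subseteq\operatorname{GL}(n,\R)$ be the identity component of a real
algebraic group, and assume that it is closed under transposition. We denote
by $\mf k$ and $\mf p$ the skew-symmetric and symmetric parts of $\mf g$,
equipped with the Frobenius inner product, and put
$K=G\cap\operatorname{O}(n)$. Fix a maximal Abelian subspace
$\mf a\subseteq\mf p$ and a closed Weyl chamber $\mf w$. Write $K_\gamma$ for
the stabilizer of $\gamma\in\mf w$ and $\mf p_\gamma$ for its commutant. Both
depend only on the open face of $\mf w$ containing $\gamma$, and every
$K_\gamma$-orbit in $\mf p_\gamma$ meets the tangent cone of $\mf w$ at
$\gamma$ exactly once, see~\cite{MDES}. By an \emph{open face} of a polyhedral
cone we mean the relative interior of a face, the cone itself included.

Let $V$ be a Euclidean space with an algebraic representation of $G$ in which
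$\mf k$ acts by skew-symmetric and $\mf p$ by symmetric operators. Let
$X\subseteq V$ be non-empty, closed, $G$-invariant and \emph{irreducible},
meaning that the polynomial functions on $X$ form an integral domain. A point
of $X$ is \emph{smooth} if near it the complex Zariski closure $X_\C$ is
non-singular and $X=X_\C\cap V$. Complex groups and irreducible complex
varieties are included by regarding them as real. Projective varieties are
included by passing to the affine cone and adjoining the positive scalars
to~$G$.

Define $\mu$, $\Phi:X\to\mf w$ and $\Delta$ as in the introduction. The
\emph{corank} of $x\in V$ is
\[
\crk x=\dim\{\beta\in\mf p:\beta x=0\},
\]
an upper semicontinuous function. We will use the identity
\begin{equation}\label{eq:bracket}
\ip{\mu(x)}{[\beta,\kappa]}=2\ip{\beta x}{\kappa x}
\qquad(\beta\in\mf p,\ \kappa\in\mf k).
\end{equation}
It shows in particular that $\beta x=0$ implies $[\beta,\mu(x)]=0$.

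\subsection{Continuous Sections}\label{sec:cont}

We first enlarge the problem so that the prescribed value becomes central.
This is a real version of a familiar device, cf.~\cite{GJS}.

Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots. Let $\mf n_i$ be
the sum of the root spaces of the negative roots involving $\alpha_i$, and let
$v_i\in V_i=\bigwedge^{\dim\mf n_i}\mf g$ be a unit vector on the line defined
by $\mf n_i$. It is fixed by the negative unipotent subgroup. Its
$\mf a$-weight $-\varpi_i$ is fixed by all simple reflections except the
$i$-th, and $\ip{\varpi_i}{\alpha_i}>0$. Hence every $\gamma\in\mf a$ is
uniquely of the form $\gamma_{\mf z}+\sum_i\gamma_i\varpi_i$ with
$\gamma_{\mf z}$ central in $\mf g$, and $\gamma\in\mf w$ exactly if all
$\gamma_i\geq0$.

Let $L=G\times\R_{>0}^r$ act on $V^+=V\oplus V_1\oplus\dots\oplus V_r$, the
second factor scaling the $V_i$. Its Lie algebra is $\mf k\oplus\mf s$ with
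$\mf s=\mf p\oplus\R^r$. By the Iwasawa decomposition, the closure of the
$L$-orbit of $(v_1,\dots,v_r)$ is
\[
E=\{(c_1kv_1,\dots,c_rkv_r):k\in K,\ c_i\geq0\}.
\]
Since $L$ is connected, every non-empty open subset of $E$ is Zariski dense in
$E$. So $Z=X\times E$ is closed, $L$-invariant and irreducible. Let
$m:V^+\to\mf s$ be the moment map of $L$, and let $\mf c\subseteq\mf s$ be the
subspace of central elements. The map
$\theta(\gamma)=(\gamma_{\mf z},\gamma_1,\dots,\gamma_r)$ is a linear
isomorphism $\mf a\to\mf c$.

\begin{lemma}\label{lem:shift}
For $x\in X$ we have $\Phi(x)=\gamma$ if and only if $m(x,e)=\theta(\gamma)$
for some $e\in E$. In that case the annihilator of $(x,e)$ in $\mf s$ has
dimension $\crk x+\#\{i:\gamma_i=0\}$.
\end{lemma}

\begin{proof}
Weight spaces are orthogonal, so for $e=(c_ikv_i)_i$ we get
\[
m(x,e)=\Big(\mu(x)-\Ad_k\sum_ic_i^2\varpi_i,\ c_1^2,\dots,c_r^2\Big).
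\]
This equals $\theta(\gamma)$ exactly if $c_i^2=\gamma_i$ and
$\mu(x)=\Ad_k\gamma$. If $\beta\in\mf p$ annihilates $x$, then it commutes
with $\Ad_k\gamma$, and so it normalizes $\Ad_k\mf n_i$ whenever $\gamma_i>0$.
Thus it acts on $kv_i$ by a scalar, which is cancelled by a unique value of
the $i$-th coordinate in $\R^r$. The coordinates with $\gamma_i=0$ are free.
\end{proof}

We have $L=L'\times\exp\mf c$, where $L'=K\exp(\mf p\cap[\mf g,\mf g])$. Let
$\nu:L\to\mf c$ be the logarithm of the second component. Choose generators
$f_1,\dots,f_q$ of the algebra of $L'$-invariant polynomials on $V^+$ which
are homogeneous of degrees $d_j>0$ and are weight vectors for $\mf c$:
\begin{equation}\label{eq:weights}
f_j(lz)=e^{\ip{\chi_j}{\nu(l)}}f_j(z),\qquad\chi_j\in\mf c.
\end{equation}
Put $J(z)=\{j:f_j(z)\neq0\}$, and call $z$ \emph{minimal} if $m(z)\in\mf c$.
We use the theorem of Kempf and Ness~\cite{KN} and its real form~\cite{RS}:
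the orbits of a minimal vector under $L'$ and under its complexification
$L'_\C$ are closed. Invariants separate closed $L'_\C$-orbits, so the $f_j$
have no common zero among the minimal unit vectors. By homogeneity, a set of
minimal vectors on which the $f_j$ are bounded is itself bounded.

The space $K\backslash L$ is a Hadamard manifold with geodesics
$t\mapsto Ke^{t\beta}l$, $\beta\in\mf s$. For $z\in V^+$ and $\theta\in\mf c$
consider the function
\[
P_{z,\theta}(Kl)=\tfrac12|lz|^2-\ip{\theta}{\nu(l)}.
\]
Along the above geodesic its first two derivatives at $t=0$ are
$\ip{m(lz)-\theta}{\beta}$ and $2|\beta lz|^2$. Hence it is convex, with
gradient $m(lz)-\theta$.

\begin{lemma}\label{lem:relint}
If $m(z)=\theta\in\mf c$, then $\theta$ lies in the relative interior of the
cone generated by the $\chi_j$ with $j\in J(z)$.
\end{lemma}

\begin{proof}
Let $\alpha\in\mf c$ satisfy $\ip{\theta}{\alpha}\geq0$ and
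$\ip{\chi_j}{\alpha}\leq0$ for $j\in J(z)$. By the separation theorem it
suffices to show that all these numbers vanish. The orbit
$L'e^{t\alpha}z=e^{t\alpha}L'z$ is closed, so it has a shortest vector $z_t$.
This vector is minimal, and by~\eqref{eq:weights} it stays bounded for
$t\geq0$. The function $\frac12|z_t|^2-t\ip{\theta}{\alpha}$ is the minimum of
$P_{z,\theta}$ over $\{\nu=t\alpha\}$. It is therefore convex, and it is
smallest at $t=0$, because $m(z)=\theta$. Being bounded above on $[0,\infty)$,
it is constant there. So $\ip{\theta}{\alpha}=0$, and $P_{z,\theta}$ attains
its minimum at some $Ke^\beta$ with $\nu(e^\beta)=\alpha$. It is then constant
on the geodesic from $K$ to $Ke^\beta$, whence $\beta z=0$.
Now~\eqref{eq:weights} gives $\ip{\chi_j}{\alpha}=0$ for $j\in J(z)$.
\end{proof}

Let $J$ be the set of those $j$ for which $f_j$ does not vanish identically on
$Z$, and let $\Gamma$ be the cone generated by the $\chi_j$ with $j\in J$.
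Since $Z$ is irreducible, there is $z_0\in Z$ with $J(z_0)=J$. For
$\theta\in\Gamma$ we solve
\begin{equation}\label{eq:flow}
z'=-\xi z,\qquad \xi=m(z)-\theta,\qquad z(0)=z_0.
\end{equation}
The initial point is the same for all $\theta$. Equation~\eqref{eq:flow} is
the negative gradient flow of $\frac14|m-\theta|^2$, so
\begin{equation}\label{eq:energy}
(|\xi|^2)'=-4|z'|^2 .
\end{equation}
In particular $|\xi|$ is non-increasing and the solution exists for all
$t\geq0$. Moreover $z(t)=l(t)z_0$, where $l'=-\xi l$ and $l(0)=1$. Thus
$p(t)=Kl(t)$ is a negative gradient line of $P=P_{z_0,\theta}$.

\begin{lemma}\label{lem:flow}
As $t\to\infty$ we have $|\xi(t)|=O(t^{-1}\log t)$, and $z(t)$ converges at
the rate $O(t^{-1/2}\log t)$ to a point $z_\theta\in Z$ with
$m(z_\theta)=\theta$. Both estimates are uniform for $\theta$ in bounded
subsets of $\Gamma$.
\end{lemma}

\begin{proof}
Let $B$ be the intersection of $\Gamma$ with a closed ball. All constants
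below are independent of $\theta\in B$. For $j\in J$,
equation~\eqref{eq:weights} gives
$|lz_0|^{d_j}\geq c\,e^{\ip{\chi_j}{\nu(l)}}$ with $c>0$. Since $\theta$ is a
non-negative combination of these $\chi_j$, the function $P$ is bounded below.
Hence $\xi(t)\to0$ for each $\theta$.

Let $R(\varepsilon)$ be the infimum of all $R$ such that for every
$\theta\in B$ there is $l\in L$ with $\|l\|+\|l^{-1}\|\leq R$ and
$|m(lz_0)-\theta|<\varepsilon$. It is finite because $B$ is compact. It is a
semialgebraic function of $\varepsilon$, so it is bounded by a power of
$1/\varepsilon$ as $\varepsilon\to0$, see~\cite[Ch.~2]{BCR}. Consequently, for
every $T\geq2$ and $\theta\in B$ there is $p_*\in K\backslash L$ with
\[
|\nabla P(p_*)|\leq1/T,\qquad d(p(0),p_*)\leq C\log T.
\]
Convexity of $P$ on the geodesic from $p_*$ to $p(t)$ shows that
$d(p(t),p_*)$ grows at a rate of at most $|\nabla P(p_*)|$. Therefore
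$p([0,T])$ has diameter at most $C'\log T$. Using convexity once more,
\[
\tfrac T2\,|\xi(T)|^2\leq\int_{T/2}^T|\xi|^2\,dt
=P(p(T/2))-P(p(T))\leq C'\,|\xi(T/2)|\log T.
\]
So the numbers $u_k=2^k|\xi(2^k)|$ satisfy $u_k^2\leq C''k\,u_{k-1}$, and
induction gives $u_k=O(k)$. This is the first estimate.
By~\eqref{eq:energy} and the Cauchy--Schwarz inequality,
\[
\int_T^{2T}|z'|\,dt\leq\tfrac12\sqrt T\,|\xi(T)|=O(T^{-1/2}\log T).
\]
Summing over dyadic intervals gives the second one.
\end{proof}

\begin{theorem}[Continuous Section]\label{thm:cont}
The set $\Delta$ is a polyhedral cone, and there is a continuous map
$s:\Delta\to X$ such that
\begin{enumerate}[(i)]
\item $\Phi(s(\gamma))=\gamma$ for all $\gamma\in\Delta$;
\item $\crk s(\gamma)$ is constant on each open face of $\Delta$.
\end{enumerate}
Given a smooth point $x\in X$, one can choose $s$ with $s(\Phi(x))$
arbitrarily close to $x$.
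\end{theorem}

\begin{proof}
Lemmas~\ref{lem:shift}--\ref{lem:flow} show that $\theta(\Delta)=\Gamma$. The
map $\theta\mapsto z_\theta$ is a locally uniform limit of continuous maps, so
it is continuous. Let $s(\gamma)$ be the $V$-component of
$z_{\theta(\gamma)}$. Then (i) holds.

For (ii), let $\theta$ lie in an open face $F$ of $\Gamma$, and put
$J_F=\{j\in J:\chi_j\in\overline F\}$. By Lemma~\ref{lem:relint},
$J(z_\theta)\subseteq J_F$. By~\eqref{eq:weights}, the functions
$\ip{\chi_j}{\nu(l(t))}$ are bounded above for $j\in J$ and converge for
$j\in J(z_\theta)$. Lemma~\ref{lem:relint} then shows that
$\ip{\theta}{\nu(l(t))}$ converges. But $\theta$ is also a combination of all
$\chi_j$, $j\in J_F$, with strictly positive coefficients. So the
corresponding functions are bounded below as well, and $J(z_\theta)=J_F$.
Their limits are of the form $\ip{\chi_j}{\alpha_\theta}$ with
$\alpha_\theta\in\mf c$, since the image of a linear map is closed.

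Thus $f_j(e^{-\alpha_\theta}z_\theta)$ equals $f_j(z_0)$ for $j\in J_F$ and
vanishes otherwise. The points $e^{-\alpha_\theta}z_\theta$, $\theta\in F$,
have closed $L'_\C$-orbits and the same invariants, so they lie in a single
such orbit. Hence the annihilator of $z_\theta$ in $\mf k\oplus\mf s$ has
constant dimension on $F$. As $m(z_\theta)$ is central,
identity~\eqref{eq:bracket} for $L$ gives $\mf kz_\theta\perp\mf sz_\theta$.
So this annihilator is the sum of those in $\mf k$ and in $\mf s$. Their
dimensions are upper semicontinuous with constant sum, hence constant.
Lemma~\ref{lem:shift} now gives (ii).

Finally let $x$ be smooth, put $\theta=\theta(\Phi(x))$, and choose $e$ with
$m(x,e)=\theta$. Every neighborhood of $(x,e)$ in $Z$ is Zariski dense in $Z$,
so $z_0$ can be taken arbitrarily close to $(x,e)$. By the \L ojasiewicz
inequality, a negative gradient line of the non-negative polynomial
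$|m-\theta|^2$ which starts sufficiently near one of its zeros remains in a
prescribed neighborhood of that zero, see~\cite{Lerman}.
\end{proof}

We call a continuous map with properties (i) and (ii) an \emph{admissible
section}.

\begin{remark}
That $\Delta$ is polyhedral is the known convexity theorem, and its
description by weights of invariants goes back to Mumford~\cite{Ness}. For a
fixed level, the continuity of the limit of~\eqref{eq:flow} in the initial
point is due to Neeman~\cite{Neeman} and Duistermaat, see~\cite{Lerman}.
Lemma~\ref{lem:flow} provides continuity in the level. The use of distance
bounds for approximate minimizers is borrowed from the analysis of scaling
algorithms~\cite{BFGOWW}.
\end{remark}

\subsection{Lipschitz Sections}\label{sec:lip}

From now on $O\subseteq\Delta$ denotes a relatively open set such that all
points of $\Phi^{-1}(O)$ are smooth. One can take $O=\Delta$ if $X$ is smooth,
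and $O=\Delta\setminus\{0\}$ for the cone over a smooth projective variety.
Write $\Delta=\{\ell_1\geq0,\dots,\ell_N\geq0\}$ with linear forms $\ell_j$ on
$\mf a$, and define the metric
\[
d_\Delta(\gamma,\gamma')=|\gamma-\gamma'|
+\sum_{j=1}^N\Big|\sqrt{\ell_j(\gamma)}-\sqrt{\ell_j(\gamma')}\Big|.
\]
Let $F$ be an open face of $\Delta$ with linear span $\mf f$. Near
$\gamma_0\in F$, the points of $\Delta$ are
\begin{equation}\label{eq:cone}
\gamma_0+a+b,\qquad a\in\mf f,\quad b\in C_F,
\end{equation}
where $C_F\subseteq\mf f^\perp$ is a polyhedral cone containing no line. The
next lemma lifts the scaling of $b$ to $X$.

\begin{lemma}\label{lem:chart}
Let $\Phi(x_0)=\gamma_0\in F\cap O$. Assume that $x_0$ is a value of an
admissible section, or that it has the least corank in $\Phi^{-1}(F\cap O)$.
Then $X$ has analytic coordinates $(z,a,y)$ centered at $x_0$, with
$a\in\mf f$ and $y=(\eta,w)$, with the following properties. Put
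$\delta_\tau y=(\tau^2\eta,\tau w)$ for $\tau\in\R$.
\begin{enumerate}[(i)]
\item $\Phi=\gamma_0+a+\Psi(y)$, where $\Psi(y)\in\mf f^\perp$ and
$\Psi(\delta_\tau y)=\tau^2\Psi(y)$.
\item The corank depends only on $y$ and is invariant under $\delta_\tau$ for
$\tau\neq0$.
\item A point lies over $F$ and has corank $\crk x_0$ if and only if $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying an element of $K$, we may assume $\mu(x_0)=\gamma_0$. Take the
coordinates $(\zeta,\xi,v)$ of Lemma~\ref{lem:form}. In them,
$\Phi-\gamma_0$ is the $K_{\gamma_0}$-conjugate of $\xi+Q(v)$ in the tangent
cone of $\mf w$. The face $F$ lies in one open face of $\mf w$. So $\mf f$ is
fixed pointwise by $K_{\gamma_0}$ and commutes with $\mf h$.

A point of corank $\crk x_0=\dim\mf h$ has $\mf hv=0$, hence $Q(v)=0$. If it
also lies over $F$, it follows that $\xi=\Phi-\gamma_0$. Now some admissible
section $s$ has $s(\gamma_0)$ in the chart and of corank $\crk x_0$; under the
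second assumption this follows from Theorem~\ref{thm:cont} and semicontinuity.
Applying the last observation to $s(\gamma)$ for $\gamma\in F$ near
$\gamma_0$, we obtain $\mf f\subseteq\mf q$.

Split orthogonally $\xi=a+\eta$ with $a\in\mf f$, and $v=v_0+w$ with $v_0$ in
the common kernel of $\mf h$. Put $z=(\zeta,v_0)$. Then $\Psi(y)$ is the
conjugate of $\eta+Q(w)\in\mf f^\perp$, and the claims follow from
Lemma~\ref{lem:form}.
\end{proof}

We call these charts \emph{adapted}. Their domains are taken to be products of
small balls, so that $\delta_\tau$ acts on them for $|\tau|\leq1$, fixing $z$
and $a$. We will use this action to replace a section near a face by a cone.

\begin{lemma}\label{lem:coning}
Let $\mathcal A$ be an open ball and $\widehat C$ a closed cone in a Euclidean
space. Let $y(a,u)$ be continuous for $a\in\mathcal A$, $u\in\widehat C$,
$|u|<r_0$, locally Lipschitz where $u\neq0$, and zero where $u=0$. Let
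$R:\mathcal A\to[0,r_0)$ be Lipschitz. Put $\hat y(a,0)=0$ and, for $u\neq0$,
\[
\hat y(a,u)=\delta_\tau\,y(a,u/\tau),\qquad
\tau=|u|/M,\qquad M=\max(|u|,R(a)).
\]
Then $\hat y$ is continuous. It is Lipschitz near every point at which $R>0$,
and near every point near which $y$ is Lipschitz.
\end{lemma}

\begin{proof}
Note that $|u/\tau|=M$. As $(a,u)\to(a_1,0)$, either $\tau\to0$ or $M\to0$,
which gives continuity. Now let $p=(a,u)$, $u\neq0$, vary near a point as in
the statement. Then $y$ is Lipschitz on the set of all $p_*=(a,u/\tau)$, and
$|y(p_*)|=O(M)$. Indeed, either the $p_*$ stay in a compact subset of
$\{u\neq0\}$, or they stay near the given point. For two such points $p,p'$ we
have
\begin{align*}
M'|\tau-\tau'|&\leq|u-u'|+|M-M'|,\\
\tau\,|u/\tau-u'/\tau'|&\leq|u-u'|+M'|\tau-\tau'|,
\end{align*}
and both are $O(|p-p'|)$. Hence
\[
|\hat y(p)-\hat y(p')|\leq\tau\,|y(p_*)-y(p'_*)|+2|\tau-\tau'|\,|y(p'_*)|
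=O(|p-p'|).
\]
The estimate extends to $u=0$ by continuity.
\end{proof}

\begin{theorem}[Lipschitz Section]\label{thm:lip}
There is a section $s:O\to X$ of $\Phi$ which is locally Lipschitz with
respect to $d_\Delta$. In particular it is locally $\frac12$-H\"older
continuous.
\end{theorem}

\begin{proof}
Say that a section is \emph{tame} at a point if it is $d_\Delta$-Lipschitz
near that point. List the open faces $F_1,F_2,\dots$ by non-increasing
dimension. Then $O_i=O\cap(F_1\cup\dots\cup F_i)$ is open in $O$, and
$F_i\cap O$ is closed in $O_i$. Start with an admissible section, and suppose
that it has been changed only on $O_{i-1}$, to a continuous section $s$ over
$O$ which is tame on $O_{i-1}$. We show how to treat $F=F_i$.

First we work near $\gamma_0\in F\cap O$, in an adapted chart at
$s(\gamma_0)$. In~\eqref{eq:cone} replace $b$ by $u=(\sqrt{\ell_j(b)})_j$,
where $j$ runs over the forms vanishing on $F$. Then $u$ ranges over a closed
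cone, $b$ is a linear function of the $u_j^2$, and $d_\Delta$ is locally
equivalent to the Euclidean distance in $(a,u)$. On a small box around
$\gamma_0$ the section reads
\[
(z(a,u),\,a,\,y(a,u)),\qquad \Psi(y(a,u))=b,
\]
and $y(a,0)=0$ by Lemma~\ref{lem:chart}~(iii). Let $S$ be a compact subset of
$F$ inside the box. Apply Lemma~\ref{lem:coning} with a small, compactly
supported $R$ which is positive on $S$. By homogeneity $\Psi(\hat y)=b$. Also
replace $z$ by $(1-\varphi)z+\varphi z_1$, where $z_1$ is a smooth
approximation of $z$ and $\varphi$ is a smooth cut-off function, supported in
the box and equal to $1$ near $S$. The result is a continuous section, as
close to $s$ as we like and with the same corank along $F$. It is tame on $S$
and wherever $s$ was tame.

Cover $F\cap O$ by countably many such sets $S$ whose boxes are relatively
compact and locally finite in $O_i$, and make the changes one after the other.
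Take them so small that every closed box is still mapped into its chart, and
that the total change at $\gamma$ is less than the distance from $\gamma$ to
$O\setminus O_i$. The resulting section is continuous on $O$, tame on $O_i$,
and unchanged elsewhere. This completes the induction.
\end{proof}

\begin{corollary}\label{cor:families}
Let $\gamma:\Omega\to O$ be a map. There is $x:\Omega\to X$ with
$\Phi\circ x=\gamma$ such that:
\begin{enumerate}[(i)]
\item if $\Omega$ is a topological space and $\gamma$ is continuous, then $x$
is continuous;
\item if $\Omega$ is a metric space and $\gamma$ is locally $\alpha$-H\"older,
then $x$ is locally $\frac\alpha2$-H\"older;
\item if $\Omega\subseteq\R^k$ is open and $\gamma$ is $C^{1,1}$, then $x$ is
locally Lipschitz.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $x=s\circ\gamma$. For (iii), the square root of a non-negative $C^{1,1}$
function on an open set is locally Lipschitz by Glaeser's
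inequality~\cite{Glaeser}. Apply this to each $\ell_j\circ\gamma$.
\end{proof}

\begin{remark}
The metric $d_\Delta$ is optimal. Over the interior of $\mf w$ the functions
$\ell_j\circ\Phi$ are smooth and non-negative, so by the same inequality
$\Phi$ is locally Lipschitz as a map to $(O,d_\Delta)$. There our section is
locally bi-Lipschitz, and no section has a better modulus of continuity.
Example~\ref{ex:triangle} shows that the solution in (iii) cannot in general
be made differentiable.
\end{remark}

\subsection{Real Analytic Paths}\label{sec:analytic}

Let $I$ be an open interval and $\gamma:I\to O$ a real analytic path. Each
$\ell_j\circ\gamma$ vanishes identically or on a discrete set. So there is an
open face $F$ which contains $\gamma(t)$ for all $t$ outside a closed discrete
set $D\subset I$. We first construct local lifts by repeated rescaling, in the
spirit of Rellich's argument and of~\cite{AKLM}. The fibers of $\Phi$ may be
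disconnected, so we also record from where a local lift can be reached.

\begin{lemma}\label{lem:local}
Let $\gamma$ be an analytic path in $O$, defined near $0$, with
$\gamma(t)\in F$ for $t\neq0$. Let $s$ be an admissible section, of corank
$c_F$ on $F$, and let $\mathcal U$ be a neighborhood of $s(\gamma(0))$. Near
$0$ there is an analytic lift $x$ of $\gamma$ to $\mathcal U$ such that
\begin{enumerate}[(i)]
\item $\crk x(t)=c_F$ for $t\neq0$;
\item for $t<0$, the points $x(t)$ and $s(\gamma(t))$ are joined by a path of
corank $c_F$ in $\mathcal U\cap\Phi^{-1}(\gamma(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_0\subseteq\overline F$ be the open face containing
$\gamma_0=\gamma(0)$. We use induction on $\dim F-\dim F_0$. We may assume
that $\mathcal U$ is an adapted chart at $s(\gamma_0)$. Write
$\gamma=\gamma_0+a+b$ as in~\eqref{eq:cone}, for the face $F_0$.

If $F_0=F$, then $b=0$, and we take $x(t)=(0,a(t),0)$. The point
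$s(\gamma(t))$ differs from it only in the coordinate $z$, which gives (ii).

Otherwise $b(t)$ is a non-zero element of $C_{F_0}$ for $t\neq0$. This cone
contains no line, so $b$ vanishes to even order: $b(t)=t^{2k}b_1(t)$ with
$b_1(t)\in C_{F_0}\setminus\{0\}$. Put
\[
\gamma^r(t)=\gamma_0+a(t)+r^2b_1(t).
\]
Fix $\varepsilon>0$ such that $\gamma^r(t)\in O$ and
$s(\gamma^r(t))\in\mathcal U$ for $0\leq r\leq\varepsilon$ and small $t$. For
$\varepsilon$ small we have $\gamma^r(t)\in F$ whenever $r,t\neq0$, and
$\gamma^\varepsilon(0)$ lies in a face of larger dimension than $F_0$. The
induction hypothesis gives a lift $\tilde x$ of $\gamma^\varepsilon$ to
$\mathcal U$. By Lemma~\ref{lem:chart},
\[
x(t)=\delta_{(-t)^k/\varepsilon}\,\tilde x(t)
\]
is an analytic lift of $\gamma$ satisfying (i). Let $t<0$. Scaling the path
given by (ii) for $\tilde x$, we join $x(t)$ to
$\delta_{|t|^k/\varepsilon}\,s(\gamma^\varepsilon(t))$. This point is joined
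to $s(\gamma(t))$ by the path $r\mapsto\delta_{|t|^k/r}\,s(\gamma^r(t))$,
where $|t|^k\leq r\leq\varepsilon$. Both paths lie over $\gamma(t)$ and have
corank $c_F$.
\end{proof}

Let $c_0$ be the least corank in $\Phi^{-1}(F\cap O)$, and let $X_F$ be the
set of points of $\Phi^{-1}(F\cap O)$ where it is attained. In the next lemma
$D$ may be any closed discrete subset of $I$ outside of which $\gamma$ lies
in~$F$.

\begin{lemma}\label{lem:glue}
The path $\gamma$ has a continuous lift $x:I\to X$ which is analytic near $D$
and lies in $X_F$ outside $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:chart}, $X_F$ is a manifold on which $\Phi$ is locally the
projection $(z,a)\mapsto\gamma_0+a$. Suppose that two continuous lifts to
$X_F$ are defined near $t$, and that their values at $t$ are joined by a path
in a fiber of $X_F$. Then one can pass from one lift to the other within any
neighborhood of $t$: cover the path by finitely many charts and interpolate
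the coordinate $z$ in each of them in turn.

By Theorem~\ref{thm:cont} there is an admissible section $s$ of corank $c_0$
on $F$. Start at some $t_0\notin D$ and follow $s\circ\gamma$ to the right.
Shortly before the next point $t_1\in D$, pass to the analytic lift of
Lemma~\ref{lem:local}, as its property (ii) allows. Follow this lift to a time
$t_1'$ slightly larger than $t_1$, where it is again in $X_F$. By
Theorem~\ref{thm:cont} there is an admissible section $s'$ with
$s'(\gamma(t_1'))$ so close to the current point that it lies in the same
component of the fiber of $X_F$. Pass to $s'\circ\gamma$ and repeat. To the
left of $t_0$ do the same with time reversed. Every compact interval requires
only finitely many steps.
\end{proof}

\begin{theorem}[Real Analytic Lifting]\label{thm:analytic}
For every real analytic path $\gamma:I\to O$ there is a real analytic path
$x:I\to X$ with $\Phi\circ x=\gamma$.
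\end{theorem}

\begin{proof}
The eigenvalues of the $n\times n$ matrix $\gamma(t)\in\mf a$ are linear forms
in $\gamma(t)$. Let $q_t$ be the monic polynomial whose roots are the distinct
ones among these analytic functions. Enlarge $D$ so that $q_t$ has simple
roots for $t\notin D$, and let $x$ be the lift from Lemma~\ref{lem:glue}. It
solves the analytic system $e(t,x)=0$ on $I\times V$ which consists of
\begin{enumerate}[(a)]
\item real generators of the ideal of $X_\C$,
\item the minors of size $\dim\mf p-c_0+1$ of the map $\mf p\to V$,
$\beta\mapsto\beta x$,
\item the matrix equation $q_t(\mu(x))=0$.
\end{enumerate}
We check the hypothesis of Lemma~\ref{lem:approx} at $t_0\notin D$. Put
$x_0=x(t_0)$ and $\gamma_0=\gamma(t_0)$, and assume without loss of generality
that $\mu(x_0)=\gamma_0$. In the coordinates of Lemma~\ref{lem:form} we have
$\mf f\subseteq\mf q$, and $e$ vanishes on the manifold
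\begin{equation}\label{eq:sheet}
\{(t,\zeta,\xi,v):\ \xi=\gamma(t)-\gamma_0,\ \mf hv=0\}.
\end{equation}
Let $\dot x$ lie in the kernel of $\partial_xe(t_0,x_0)$. By (a) it is tangent
to $X$, say $\dot x=(\dot\zeta,\dot\xi,\dot v)$. The derivative of (c) is
$q_{t_0}'(\gamma_0)\dot\xi$, because $\dot\xi$ commutes with $\gamma_0$ and
conjugation preserves the equation. As the roots are simple, $\dot\xi=0$. The
derivative of (b) gives $\beta\dot x\in\mf px_0$ for all $\beta\in\mf h$. So
$\beta\dot x$ is orthogonal to the kernel of $d\mu$, which contains every
$\dot x_1=(0,0,\dot v_1)$. The function $\ip{\mu}{\beta}$ has a critical point
at $x_0$. Computing its Hessian in $V$ and in the chart yields
\[
0=\ip{\beta\dot x}{\dot x_1}=\ip{\beta\dot v}{\dot v_1}.
\]
Hence $\mf h\dot v=0$, and $\dot x$ is tangent to~\eqref{eq:sheet}. Thus the
rank of $\partial_xe$ equals the codimension of~\eqref{eq:sheet}, and this
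manifold is locally the whole zero set.

Lemma~\ref{lem:approx} now gives an analytic solution $x^*$ on $I$, as close
to $x$ as we like. It lies in $X$, by (a) and since all $x(t)$ are smooth
points. We may also assume that it lies in~\eqref{eq:sheet} near one time
$t_0$. Then every $K$-invariant polynomial takes the same value at
$\mu(x^*(t))$ and at $\gamma(t)$ near $t_0$, and by analyticity on all of $I$.
These polynomials separate the $K$-orbits, so $\Phi\circ x^*=\gamma$.
\end{proof}

\begin{remark}
Here, in contrast to Theorem~\ref{thm:cont}, smoothness cannot be dropped. Let
$\R_{>0}$ act with weights $2$ and $3$ on the cusp $\{(u^2,u^3):u\in\R\}$.
Then $\mu=2u^4+3u^6$, and along any lift of $\gamma(t)=t^2$ the first
coordinate is asymptotic to $|t|/\sqrt2$.
\end{remark}

\section{Inverse Eigenvalue Problems}\label{sec:eigen}

The classical problems are instances of the following one, whose cone of
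solvable data was studied in~\cite{BS,OS}. Let $G\subseteq\tilde G$ be two
matrix groups of the kind considered above, with $\tilde G$ semisimple. Let
$\pi$ and $\tilde\pi$ be the orthogonal projections from the symmetric
matrices onto $\mf p$ and $\tilde{\mf p}$. We prescribe the diagonal forms of
both an element and its projection:
\[
\Lambda:\tilde{\mf p}\to\tilde{\mf w}\times\mf w,\qquad
\Lambda(\rho)=\big(\rho\dn,(\pi\rho)\dn\big).
\]
Table~\ref{tab} lists some cases.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
Prescribed data & $\tilde G$ & $G$\\
\hline\hline
spectra of $A$, $B$, $A+B$ & $\SL(n,\mathbb K)^2$ & diagonal subgroup\\
singular values of $A$, $B$, $A+B$ & $\operatorname{SU}(p,q)^2$
 & diagonal subgroup\\
spectrum and diagonal entries & $\SL(n,\mathbb K)$ & $\exp\tilde{\mf a}$\\
orbit and Kostant projection & arbitrary & $\exp\tilde{\mf a}$\\
spectra of a state and its marginals & $\SL(n_1\cdots n_k,\C)$
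 & $\bigotimes_i\SL(n_i,\C)$\\
\hline
\end{tabular}
\caption{\textbf{Some inverse eigenvalue problems.} Here $\mathbb K$ is $\R$,
$\C$ or $\mathbb H$. Non-zero traces are obtained by adding multiples of the
identity.}
\label{tab}
\end{table}

\begin{theorem}[Inverse Eigenvalue Problems]\label{thm:eigen}
Let $\Delta$ be the polyhedral cone $\Lambda(\tilde{\mf p})$.
\begin{enumerate}[(i)]
\item The map $\Lambda$ has a section $\Delta\to\tilde{\mf p}$ which is
locally Lipschitz with respect to $d_\Delta$. In particular,
Corollary~\ref{cor:families} holds for $\Lambda$, with $O=\Delta$.
\item Every real analytic path in $\Delta$ is the image of a real analytic
path in~$\tilde{\mf p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\tilde G\times G$ act on the space of square matrices by
$x\mapsto\tilde gxg^\top$, and take $X=\tilde G$. This set is irreducible and
smooth, and it is closed because its elements have determinant one. The moment
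map is $x\mapsto(\tilde\pi(xx^\top),\pi(x^\top x))$. By the polar
decomposition, $xx^\top$ and $x^\top x$ are conjugate under $\tilde K$. Hence
$\Phi=\Lambda\circ\psi$, where $\psi(x)=\tilde\pi(x^\top x)$ is polynomial.

The map $\psi:X\to\tilde{\mf p}$ is onto. Indeed, for $y\in\tilde{\mf a}$ the
element $\psi(e^y)$ commutes with $\tilde{\mf a}$, so it lies in
$\tilde{\mf a}$ and is the gradient of $\frac12\tr e^{2y}$ there. This
function grows superlinearly since $y$ is traceless, so its gradient takes
every value in $\tilde{\mf a}$. Moreover the image of $\psi$ is
$\tilde K$-invariant. Now compose the section and the lifts of
Theorems~\ref{thm:lip} and~\ref{thm:analytic} with $\psi$.
\end{proof}

\begin{corollary}[Horn's Problem with Parameters]
Let $\mf k\oplus\mf p$ be a semisimple, orthogonal, symmetric Lie algebra, and
let $\Delta=\{(A\dn,B\dn,(A+B)\dn):A,B\in\mf p\}$. There are locally
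$\frac12$-H\"older maps $A,B:\Delta\to\mf p$ such that
\[
\big(A(\gamma)\dn,\ B(\gamma)\dn,\ (A(\gamma)+B(\gamma))\dn\big)=\gamma
\qquad\text{for all }\gamma\in\Delta.
\]
Their compositions with any $C^{1,1}$ map from an open subset of $\R^k$ to
$\Delta$ are locally Lipschitz. Furthermore, for every real analytic path
$(\lambda_1,\lambda_2,\lambda_3):I\to\Delta$ there are real analytic paths
$U_1,U_2:I\to K$ with
\[
\Ad_{U_1(t)}\lambda_1(t)+\Ad_{U_2(t)}\lambda_2(t)=\lambda_3(t)
\qquad\text{for all }t\in I.
\]
\end{corollary}

\begin{proof}
Replacing the factors of compact type by their duals does not change the
action on $\mf p$. So we may assume that $\mf k\oplus\mf p$ is a Cartan
decomposition. Let $H$ be the adjoint group, and apply
Theorem~\ref{thm:eigen} to the diagonal subgroup of $H\times H$. For the last
claim this yields analytic paths $A(t)$ and $B(t)$. By the real analytic
diagonalization theorem of~\cite{MDES}, every analytic path in $\mf p$ is
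conjugate, by an analytic path in $K$, to any analytic path in $\mf a$ with
the same orbits. Apply this to $A$, $B$ and $A+B$, and conjugate the equation
by the inverse of the third path in $K$.
\end{proof}

\appendix

\section{Local Normal Form}\label{app:form}

The following is the normal form of Marle~\cite{Marle} and of Guillemin and
Sternberg~\cite{GS}, in the version with an involution due to O'Shea and
Sjamaar~\cite{OS}. We explain how it specializes to our setting.

\begin{lemma}\label{lem:form}
Let $x_0\in X$ be a smooth point with $\mu(x_0)=\gamma_0\in\mf w$. Put
$\mf h=\{\beta\in\mf p:\beta x_0=0\}$, and let $\mf q$ be its orthogonal
complement in $\mf p_{\gamma_0}$. There are a Euclidean space $N$ on which
$\mf h$ acts by symmetric operators, analytic coordinates
$(\zeta,\xi,v)\in\R^p\times\mf q\times N$ on $X$ centered at $x_0$, and an
analytic map $\kappa:\R^p\to K$ with $\kappa(0)=1$, such that
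\[
\mu=\Ad_{\kappa(\zeta)}\big(\gamma_0+\xi+Q(v)\big),\qquad
\crk=\dim\{\beta\in\mf h:[\beta,\xi]=0,\ \beta v=0\}.
\]
Here $Q:N\to\mf h$ is given by $\ip{Q(v)}{\beta}=\ip{\beta v}{v}$.
\end{lemma}

\begin{proof}
The compact connected group $U$ with Lie algebra $\mf u=\mf k\oplus i\mf p$
acts on the non-singular locus of $X_\C$, which is a K\"ahler manifold. Its
moment map takes values in $i\mf u$ and is given by~\eqref{eq:mu}. Complex
conjugation is an antisymplectic involution, whose fixed point set near $x_0$
is~$X$.

Let $H\subseteq U_{\gamma_0}$ be the stabilizer of $x_0$, and let $\mf m$ be
the orthogonal complement of its Lie algebra in $\mf u_{\gamma_0}$. The
symplectic cross-section theorem and the normal form identify a neighborhood
of $Ux_0$ equivariantly with a neighborhood of the zero section in
$U\times_H(i\mf m\times N_\C)$. Here $N_\C$ is a unitary representation of $H$
with quadratic moment map $Q$, and the moment map of the model is
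$[u,\xi,v]\mapsto\Ad_u(\gamma_0+\xi+Q(v))$. The identification turns the
involution into $[u,\xi,v]\mapsto[\bar u,\bar\xi,\bar v]$, for a real form $N$
of $N_\C$. It is analytic, since it is built from exponential maps of
invariant analytic metrics and from Moser's flow, whose primitive is given by
the radial homotopy formula.

Use the coordinates $[\exp\zeta,\xi,v]$, with $\zeta$ orthogonal to the Lie
algebra of $H$. The involution is linear in them, and its fixed points are
given by $\zeta\in\mf k$, $\xi\in\mf q$ and $v\in N$. This gives the formula
for $\mu$. The stabilizer of such a point is conjugate under $\exp\zeta\in K$
to $H_\xi\cap H_v$. Intersecting its Lie algebra with $i\mf p$ gives the
formula for the corank.
\end{proof}

\section{Analytic Approximation}\label{app:approx}

The next lemma combines Whitney's approximation theorem~\cite{Whitney} with
the substitution behind Tougeron's implicit function theorem~\cite{Tougeron}.

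\begin{lemma}\label{lem:approx}
Let $e:I\times V\to\R^p$ be analytic and $D\subset I$ closed and discrete. Let
$x:I\to V$ be a continuous solution of $e(t,x(t))=0$ which is analytic near
$D$. Assume that for $t\notin D$ the zero set of $e$ is, near $(t,x(t))$, a
submanifold whose codimension is the rank of $\partial_xe(t,x(t))$. Then for
every continuous $\varepsilon:I\to(0,\infty)$ there is an analytic solution
$x^*$ on $I$ with $|x^*-x|<\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the zero set of $e(t,\cdot)$. Near a point of the graph of
$x$ over $I\setminus D$, the zero set of $e$ is defined by components of $e$
with independent $x$-derivatives. So the nearest point projection
$\Pi(t,\cdot)$ onto $\Sigma_t$ is well defined and jointly analytic on a
neighborhood $\mathcal N$ of this part of the graph.

Now consider a point of $D$, say $t=0$. For small $t\neq0$ the rank of
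$\partial_xe(t,x(t))$ has a constant value $r$. Choose $r$ components
$\tilde e$ of $e$ whose $x$-derivative $A(t)$ along $x$ has rank $r$ there. By
the Smith normal form, $A=BA_0$ with analytic factors, where $B$ is square,
$\det B\not\equiv0$, and $A_0(0)$ is onto. Choose $k$ such that $t^kB^{-1}$ is
analytic and vanishes at $0$. Then
\[
\tilde e(t,x(t)+t^kv)=t^kB(t)\big(A_0(t)v+t^kB(t)^{-1}R(t,v)\big)
\]
with $R$ analytic and $R(t,0)=0$. In a suitable neighborhood of $(0,0)$, the
last factor defines a connected analytic manifold $S$ on which $t$ is a
submersion. For small $t\neq0$ the zero sets of $e$ and $\tilde e$ agree near
$(t,x(t))$. Hence $e(t,x(t)+t^kv)$ vanishes on an open subset of $S$, and so
on all of $S$. Thus, for $t\neq0$, the substitution identifies the slice $S_t$
with the part of $\Sigma_t$ where $v$ is small. It follows that
\begin{equation}\label{eq:proj}
\Pi(t,x(t)+t^kv)=x(t)+t^k\,\Pi_S(t,v)
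\end{equation}
for $(t,v)$ in a fixed neighborhood of $(0,0)$ and $t\neq0$, where
$\Pi_S(t,\cdot)$ is the nearest point projection onto $S_t$. The right-hand
side is analytic also at $t=0$.

By the theorems of Weierstrass and Mittag-Leffler there are an analytic
function $h$ on $I$ whose zeros are the points of $D$, with the orders $k$
just chosen, and an analytic path $x_1$ such that $(x-x_1)/h$ is analytic near
$D$. This quotient is continuous on $I$. By Whitney's theorem it can be
approximated by an analytic path $g$ within any positive continuous error. Put
$x_2=x_1+hg$. If the error is small enough, then~\eqref{eq:proj} applies to
$x_2$ on a neighborhood of $D$, with $v$ analytic in $t$. Outside a smaller
neighborhood the graph of $x_2$ lies in $\mathcal N$. Therefore
$x^*(t)=\Pi(t,x_2(t))$ extends to an analytic solution on $I$, and
$|x^*-x|\leq2|x_2-x|$.
\end{proof}

\end{document}
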